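\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\x}{\mathfrak x}
\newcommand{\f}{\mathbf f}
\newcommand{\cM}{\mathcal M}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\hdeg}{\operatorname{hdeg}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
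\newcommand{\Hom}{\operatorname{Hom}}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.2em}
\title[A short proof of Hilbert--Samuel stability]{A short proof of Hilbert--Samuel stability\\with a sharp bound in homological degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be the quotient of a Noetherian local ring by a filter regular
sequence, with $s=\dim A>0$ and $D=\hdeg(A)$. Tan and Trung showed that
the Hilbert--Samuel function of $A$ survives perturbations of order
$(2s+1)D$ when $A$ contains a field, and they found an order polynomial
in $D$ for general $A$. We give a short proof that the order $D+1$
suffices in every characteristic. This order is sharp. A degree count
in the linear resolutions of the powers of an ideal of variables shows
that $D$ is an Artin--Rees exponent. An identity in the Koszul complex
then treats all the perturbed generators at once.
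\end{abstract}
\maketitle

\section{Introduction}

Rings in this paper are commutative and Noetherian, a finite module is
a finitely generated one, and $\ell$ denotes length. Fix a local ring
$(R,\m)$ and elements $\f=(f_1,\ldots,f_r)$ of $\m$, and write $I=(\f)$
and $A=R/I$. A \emph{perturbation of order $N$} is an ideal
\[
 I'=(f_1+\varepsilon_1,\ldots,f_r+\varepsilon_r),
 \qquad \varepsilon_1,\ldots,\varepsilon_r\in\m^N.
\]
The Hilbert perturbation index $p_{\m}(\f)$ is the least $N\ge1$ such
that all these ideals satisfy
\[
 \ell\bigl(R/(I'+\m^n)\bigr)=\ell\bigl(R/(I+\m^n)\bigr)\qquad(n\ge1).
\]
The initial ideal of an ideal $J$ is
$\ini(J)=\bigoplus_{n\ge0}((J\cap\m^n)+\m^{n+1})/\m^{n+1}$.
It determines the Hilbert--Samuel function of $R/J$, because
$\gr_{\m}(R/J)=\gr_{\m}(R)/\ini(J)$. The sequence $\f$ is
\emph{filter regular} if, for each $i$, multiplication by $f_i$ on
$R/(f_1,\ldots,f_{i-1})$ has a kernel of finite length.

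The question whether $p_{\m}(\f)$ is finite for filter regular sequences
goes back to Srinivas and Trivedi \cite{ST96}, who also bounded the index
by the multiplicity in the Cohen--Macaulay case \cite{ST97}. Ma, Quy and
Smirnov \cite{MQS} proved finiteness in general. The explicit bounds of
Quy and V.~D.~Trung \cite{QVT}, of Quy and N.~V.~Trung \cite{QT}, and of
Tan \cite{Tan1,Tan2} involve invariants of $R$ or of the intermediate
quotients.

The closest earlier work is that of Tan and V.~D.~Trung \cite{TT},
whose bounds involve only $A$. Let $s=\dim A>0$, and let $D=\hdeg(A)$
be the homological degree, recalled in Section~\ref{sec:rees}. They
prove that $p_{\m}(\f)\le(2s+1)D$ if $A$ contains a field, and that
\[
 p_{\m}(\f)\le\bigl[s+(s+1)(k!)^{k-1}\bigr]D^k
\]
in general \cite[Theorems~1.1 and~1.2]{TT}. Here $k\ge1$ is the least
positive integer bounding the dimensions of the lower deficiency
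modules of $\widehat A$. Both theorems also hold when $\f$ is only
assumed to have positive Koszul homology of finite length.
We obtain all these statements from one theorem.

\begin{theorem}\label{thm:main}
Let $(R,\m)$ be a Noetherian local ring and let $\f=(f_1,\ldots,f_r)$ be
a sequence in $\m$. Assume that $\f$ is filter regular or, more
generally, that the Koszul homology module $H_1(\f;R)$ has finite length.
Put $I=(\f)$, $A=R/I$ and $D=\hdeg(A)$, and suppose that $s=\dim A>0$.
Then $\ini(I')=\ini(I)$ for every perturbation $I'$ of order $D+1$.
In particular,
\[
 p_{\m}(\f)\le D+1\le(2s+1)D.
\]
\end{theorem}

No assumption is made on the characteristic. Since $(2s+1)D$ is at most
the second bound of Tan and Trung, Theorem~\ref{thm:main} contains both
of their main theorems. The value $D+1$ is attained for all $s$ and $D$
(Example~\ref{ex:sharp}).

The proof in \cite{TT} constructs monic equations for the deficiency
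modules, turns them into a parameter $d$-sequence, replaces the $f_i$
one at a time by generic approximations, and returns from the parameter
filtration to the $\m$-adic one through a bound on reduction numbers.
We need none of these steps and use no result of \cite{TT}. Our proof
has two independent parts. The first is the inclusion
\begin{equation}\label{eq:intro-AR}
 J\cap\m^{n+\hdeg(R/J)}\subseteq\m^nJ\qquad(n\ge1),
\end{equation}
valid for every ideal $J$. In its proof the top local cohomology module
contributes the multiplicity, by a degree count, and the lower ones
contribute their homological degrees, by duality and induction. The
second part deduces stability from \eqref{eq:intro-AR}. It rests on the
observation that, modulo the saturation of the ideal
$(f_i\varepsilon_j-f_j\varepsilon_i)$, every relation on the $f_i$ is
also a relation on the $\varepsilon_i$.

Several ideas come from earlier work. Uniform Artin--Rees statements are
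expressed as the vanishing of maps of Tor modules in \cite{EH,AHS}.
Filtering the homology of a free complex by local cohomology is the
method of Roberts \cite{Roberts}, and the lower deficiency modules are
also the source of the estimates in \cite{TT}. The degree count is
modelled on the comparison of local cohomology with syzygies in
\cite{EG}. For homogeneous ideals of a polynomial ring,
\eqref{eq:intro-AR} follows from the regularity bound of \cite{DGV}.
The use of an Artin--Rees exponent to compare initial forms comes from
\cite{ST96} and \cite[Proposition~3.2]{QT}.

Section~\ref{sec:rees} contains the estimate for top local cohomology,
and Section~\ref{sec:AR} proves \eqref{eq:intro-AR}. The perturbation
criterion is in Section~\ref{sec:criterion}. The two parts are combined
in Section~\ref{sec:proof}, and Section~\ref{sec:consequences} collects
consequences and examples.

\section{Homological degree and Rees modules}\label{sec:rees}

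In this section and the next, $(B,\m)$ is a complete local ring with
residue field $\Bbbk$, and $(-)^\vee$ is Matlis duality over $B$.
Let $M\ne0$ be a finite $B$-module of dimension $d$. Its multiplicity
is $e(M)$, which means $\ell(M)$ when $d=0$. By local duality, the
deficiency modules $K^i(M)=H^i_{\m}(M)^\vee$ are finite and
$\dim K^i(M)\le i$. The homological degree of Vasconcelos \cite{V} is
given by $\hdeg(0)=0$ and the recursion
\[
 \hdeg(M)=e(M)+\sum_{i=0}^{d-1}\binom{d-1}{i}\hdeg(K^i(M)),
\]
where the sum is empty for $d=0$. Over an arbitrary local ring it is
computed after completion. We need only two properties:
\begin{align}
 \hdeg(M)&\ge e(M)+\sum_{i=0}^{d-1}\hdeg(K^i(M)),\label{eq:hdeg-sum}\\
 \hdeg(M)&=\hdeg\bigl(M/H^0_{\m}(M)\bigr)+\ell\bigl(H^0_{\m}(M)\bigr)
 \qquad(d>0).\label{eq:hdeg-torsion}
\end{align}
The first is clear. The second holds because factoring out $H^0_{\m}(M)$
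makes $K^0$ zero and changes neither $e$ nor $K^i$ for $i\ge1$.

Choose generators $x_1,\ldots,x_v$ of $\m$, with $v\ge1$, and put
\[
 S=\mathbb Z[X_1,\ldots,X_v],\qquad \x=(X_1,\ldots,X_v),\qquad \deg X_l=1.
\]
Every $B$-module is an $S$-module through $X_l\mapsto x_l$. For any
$S$-module $N$, let $H^i(N)$ be the $i$th cohomology of the \v Cech complex
\[
 C(N):\quad 0\longrightarrow N\longrightarrow\bigoplus_lN_{X_l}
 \longrightarrow\cdots\longrightarrow N_{X_1\cdots X_v}\longrightarrow0.
\]
For a $B$-module this is $H^i_{\m}(N)$. The extended Rees module
\[
 \cM=\bigoplus_{n\in\mathbb Z}\m^nM\,t^n\qquad(\m^n=B\text{ for }n\le0)
\]
is a graded $S$-module, with $X_l$ acting as $x_lt$. The following bound
is a form of a well-known estimate for the $a$-invariant.

\begin{lemma}\label{lem:top}
Put $e=e(M)$. Then $H^i(\cM)_n=0$ if $i>d$, and also if $i=d$ and
$n\ge e-d$.
\end{lemma}

\begin{proof}
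We first prove the same vanishing for any finite graded
$\Bbbk[X_1,\ldots,X_v]$-module $G\ne0$ that is generated in degree zero
and has dimension $d$ and multiplicity $e$. After a field extension we
may take $\Bbbk$ infinite. For $i>d$ this is Grothendieck's vanishing
theorem. For $i=d$ we use induction on $d$. If $d=0$, then $G$ has length
$e$ and is generated in degree zero, so $G_n=0$ for $n\ge e$. If $d>0$,
replace $G$ by $G/H^0(G)$, which does not change $d$, $e$ or $H^d(G)$,
and choose a linear form $y$ that is regular on $G$. Then $G/yG$ has
dimension $d-1$ and multiplicity $e$. For $n\ge e-d$, the first term of
the exact sequence
\[
 H^{d-1}(G/yG)_{n+1}\longrightarrow H^d(G)_n\xrightarrow{\ y\ }H^d(G)_{n+1}
\]
is zero by induction. Thus $y$ is injective on $H^d(G)_{\ge e-d}$.
It is also locally nilpotent there, so $H^d(G)_{\ge e-d}=0$.

Now take $G=\gr_{\m}(M)$. Multiplication by $t^{-1}$ gives an exact
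sequence $0\to\cM(1)\to\cM\to G\to0$. Hence
$H^i(\cM)_{n+1}\to H^i(\cM)_n$ is surjective for all $(i,n)$ in the
stated range, and it suffices to show that $H^i(\cM)_n=0$ for $n\gg0$.
This holds for the finite graded $B[X_1,\ldots,X_v]$-module $\cM_{\ge0}$
by Serre's vanishing theorem \cite[Theorem~16.1.5]{BS}. It then holds for
$\cM$, since $\cM/\cM_{\ge0}$ is $\x$-torsion and lives in negative degrees.
\end{proof}

\section{Linear resolutions and an Artin--Rees bound}\label{sec:AR}

We keep the notation of Section~\ref{sec:rees} and take all tensor
products over $S$. The two lemmas below are standard. The first is the
linearity of the Eagon--Northcott resolution of $\x^n$ \cite{EN}, proved
by linear quotients as in \cite{HT}. The second is the hypercohomology
filtration.

\begin{lemma}\label{lem:linear}
For $n\ge1$, the module $S/\x^n$ has a bounded resolution $L^n$ by finite
graded free $S$-modules in which $L^n_0=S$ and, for $j\ge1$, every basis
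element of $L^n_j$ has degree $n+j-1$.
\end{lemma}

\begin{proof}
List the monomials of degree $n$ in decreasing lexicographic order.
If $X_l$ is the last variable dividing such a monomial $u$, then the
colon of the preceding monomials by $u$ is $(X_1,\ldots,X_{l-1})$. So
$\x^n$ has a finite filtration with factors
$\bigl(S/(X_1,\ldots,X_{l-1})\bigr)(-n)$. Resolve these by Koszul
complexes and apply the horseshoe lemma.
\end{proof}

\begin{lemma}\label{lem:filtration}
Fix integers $j$ and $d\ge0$. Let $N$ be an $S$-module with $H^i(N)=0$
for $i>d$. Let $F$ be a bounded complex of finite free $S$-modules such
that $F_{X_l}$ is exact for each $l$. There are modules $W_i(N,F)$ with
\[
 W_{-1}(N,F)=0,\qquad W_d(N,F)=H_j(N\otimes F),
\]
and exact sequences
\[
 W_{i-1}(N,F)\longrightarrow W_i(N,F)\xrightarrow{\ \theta_i\ }
 H_{j+i}\bigl(H^i(N)\otimes F\bigr)\qquad(0\le i\le d).
\]
These are natural in $N$ and $F$, and they preserve degrees when $N$
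and $F$ are graded.
\end{lemma}

\begin{proof}
Write $C=C(N)$, and let $\tau_iC$ be the subcomplex
$C^0\to\cdots\to C^{i-1}\to\ker(C^i\to C^{i+1})$, with $\tau_{-1}C=0$.
Put $W_i(N,F)=H_j(\tau_iC\otimes F)$, where $C^q\otimes F_p$ has
homological degree $p-q$. The kernel of the surjection
$\tau_iC\to H^i(N)[-i]$ contains $\tau_{i-1}C$ as a quasi-isomorphic
subcomplex. Tensoring with $F$ and taking homology gives the exact
sequences. Next, $\tau_dC\to C$ is a quasi-isomorphism. Each $F_{X_l}$
is split exact, so $C^q\otimes F$ is exact for $q>0$. Therefore the
projection $C\otimes F\to N\otimes F$ is a quasi-isomorphism, and
$W_d(N,F)=H_j(N\otimes F)$.
\end{proof}

Only part (i) of the next proposition is used later. Part (ii) is
included because Matlis duality exchanges the two parts in the induction.

\begin{proposition}\label{prop:vanishing}
Let $M$ be a finite $B$-module, and let $c\ge\hdeg(M)$ and $n\ge1$.
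The following natural maps are zero:
\begin{enumerate}
\item $\Tor^S_j(S/\x^{n+c},M)\to\Tor^S_j(S/\x^n,M)$, for $j\ge1$;
\item $\Ext_S^j(S/\x^n,M)\to\Ext_S^j(S/\x^{n+c},M)$, for $j>\dim M$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $M\ne0$, and we prove both parts together by induction on
$d=\dim M$. Put $e=e(M)$ and $h_i=\hdeg(K^i(M))$. Lift the projections
$S/\x^{a+1}\to S/\x^a$ to degree-preserving chain maps $L^{a+1}\to L^a$.
For a complex $F$, let $F^*$ be its $S$-dual, indexed by
$(F^*)_j=\Hom_S(F_{-j},S)$. We must show that a chain
$F^0\to F^1\to\cdots\to F^c$ induces the zero map
$H_j(M\otimes F^0)\to H_j(M\otimes F^c)$ in two cases:
\[
 \text{(i)}\quad F^a=L^{n+c-a},\ \ j\ge1;\qquad\qquad
 \text{(ii)}\quad F^a=(L^{n+a})^*,\ \ j<-d.
\]
Lemma~\ref{lem:filtration} applies to every $F^a$, with $N=M$ and, by
Lemma~\ref{lem:top}, with $N=\cM$. Fix a class $\xi\in H_j(M\otimes F^0)$.

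\emph{The image of $\xi$ in $H_j(M\otimes F^e)$ is killed by $\theta_d$.}
Put $p=n+c+j-1$ in case (i) and $p=j+1-n$ in case (ii). By
Lemma~\ref{lem:linear}, in both cases the basis of $F^0_j$ lies in degree
$p$ and the basis of $F^e_{j+d}$ lies in degree $p+d-e$. (In case (ii)
this uses $-j-d\ge1$.) Let $\sigma:\cM\to M$ be the $S$-linear map
$t\mapsto1$. It is injective on each graded component of $\cM$ and
bijective on $\cM_0$. Hence a cycle representing $\xi$ lifts to
$(\cM\otimes F^0_j)_p$, and the lift is again a cycle. So $\xi$ is the
image of a class $\tilde\xi\in H_j(\cM\otimes F^0)$ of degree $p$.
Map $\tilde\xi$ to $H_j(\cM\otimes F^e)$ and apply $\theta_d$. The result
is represented by an element of
\[
 \bigl(H^d(\cM)\otimes F^e_{j+d}\bigr)_p,
\]
which is a direct sum of copies of $H^d(\cM)_{e-d}$. This is zero by
Lemma~\ref{lem:top}. The claim follows from the naturality of $\theta_d$
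with respect to $\sigma$.

\emph{For $0\le i<d$, any $h_i$ consecutive arrows of the chain induce
zero on $H_{j+i}(H^i(M)\otimes-)$.} Indeed,
\[
 H_{j+i}\bigl(H^i(M)\otimes F^a\bigr)^\vee
 \cong H_{-j-i}\bigl(K^i(M)\otimes(F^a)^*\bigr),
\]
naturally in $F^a$. In case (i) the right side is an $\Ext^{j+i}$ with
$j+i>i\ge\dim K^i(M)$. In case (ii) it is a $\Tor_{-j-i}$ with
$-j-i\ge1$. Since $\dim K^i(M)<d$, the dual map is zero by induction,
and Matlis duality is faithful.

By the first claim, after $e$ arrows the image of $\xi$ comes from
$W_{d-1}$. By the second claim, an element of $W_i$ with $i<d$ is killed
by $\theta_i$ after $h_i$ further arrows, and so then comes from
$W_{i-1}$. Thus after $e+h_{d-1}+\cdots+h_0$ arrows the image of $\xi$
comes from $W_{-1}=0$. This number is at most $c$ by \eqref{eq:hdeg-sum}.
\end{proof}

\begin{corollary}[Artin--Rees bound]\label{cor:AR}
Let $J$ be an ideal of $B$ and put $c=\hdeg(B/J)$. Then
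\[
 J\cap\m^{n+c}\subseteq\m^nJ\qquad(n\ge1).
\]
\end{corollary}

\begin{proof}
Write $g\in J\cap\m^{n+c}$ as $\sum_{|\alpha|=n+c}b_\alpha x^\alpha$
with $b_\alpha\in B$. Then $\sum X^\alpha\otimes\bar b_\alpha$ belongs to
\[
 \ker\bigl(\x^{n+c}\otimes B/J\longrightarrow B/J\bigr)
 =\Tor_1^S(S/\x^{n+c},B/J).
\]
By Proposition~\ref{prop:vanishing}(i), it becomes zero in
$\x^n\otimes B/J$. The map $\x^n\otimes B/J\to\m^n/\m^nJ$ given by
$P\otimes\bar b\mapsto P(x)b$ sends it to the class of $g$.
Hence $g\in\m^nJ$.
\end{proof}

\section{From the Artin--Rees bound to the Hilbert function}
\label{sec:criterion}

Here $(R,\m)$ is any local ring. The saturation of an ideal $J$ is
$J^{\sat}=\bigcup_n(J:\m^n)$. It consists of the elements that lie in
$JR_{\p}$ for every prime $\p\ne\m$.

\begin{proposition}[Perturbation criterion]\label{prop:criterion}
Let $I=(\f)$, where $H_1(\f;R)$ has finite length. Suppose that $c\ge0$
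satisfies
\begin{equation}\label{eq:hypothesis}
 I^{\sat}\cap\m^{n+c}\subseteq\m^nI\qquad(n\ge1).
\end{equation}
Then $\ini(I')=\ini(I)$ for every perturbation $I'$ of order $c+1$.
\end{proposition}

\begin{proof}
Let $\partial$ and $\delta$ be the Koszul differentials on
$\bigwedge R^r$ defined by $\f$ and by
$(\varepsilon_1,\ldots,\varepsilon_r)$. Then $\delta^2=0$,
$\delta\partial=-\partial\delta$, $I=\partial(R^r)$ and
$I'=(\partial+\delta)(R^r)$. Put
\[
 \Delta=\partial\delta\bigl(\textstyle\bigwedge^2R^r\bigr)
 =(f_i\varepsilon_j-f_j\varepsilon_i\mid i<j),
 \qquad V=\Delta^{\sat}\cap\m^{c+1}.
\]
Since $\Delta\subseteq I$, \eqref{eq:hypothesis} gives $V\subseteq I$.
We first show that, for $a\in R^r$,
\begin{equation}\label{eq:stable}
 \partial a\in V\ \Longrightarrow\ \delta a\in V.
\end{equation}
Localize at a prime $\p\ne\m$. There $\partial a=\partial\delta w$ for
some $w\in\bigwedge^2R_{\p}^r$. As $H_1(\f;R)_{\p}=0$, we can write
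$a=\delta w+\partial w'$, and then
$\delta a=-\partial\delta w'\in\Delta R_{\p}$. Thus
$\delta a\in\Delta^{\sat}$. Also $\delta a\in\m^{c+1}$, which proves
\eqref{eq:stable}.

Next we show that $V\subseteq I'$. If $g\in V\cap\m^{n+c}$ with $n\ge1$,
then $g=\partial a$ for some $a\in\m^nR^r$ by \eqref{eq:hypothesis}.
By \eqref{eq:stable},
\[
 g=(\partial+\delta)a-\delta a\in I'+(V\cap\m^{n+c+1}).
\]
Iterating from $n=1$ gives $V\subseteq\bigcap_n(I'+\m^n)=I'$.

Modulo $V$, the map $\delta$ has higher order than $\partial$:
for $a\in R^r$ and $n\ge0$,
\begin{equation}\label{eq:order}
 \partial a\in V+\m^n\ \Longrightarrow\ \delta a\in V+\m^{n+1}.
\end{equation}
This is trivial for $n\le c$. For $n>c$ we have
$\partial a\in V+(I\cap\m^n)$, so \eqref{eq:hypothesis} gives
$b\in\m^{n-c}R^r$ with $\partial(a-b)\in V$. Then $\delta(a-b)\in V$ by
\eqref{eq:stable}, while $\delta b\in\m^{n+1}$.

We can now compare initial forms. Let $g=\partial a\in I\cap\m^n$.
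By \eqref{eq:order},
\[
 g=(\partial+\delta)a-\delta a\in I'+V+\m^{n+1}=I'+\m^{n+1}.
\]
Hence $\ini(I)\subseteq\ini(I')$. Conversely, let
$g'=(\partial+\delta)a\in I'\cap\m^n$. If $\partial a\in V+\m^k$ with
$k<n$, then $\partial a=g'-\delta a\in V+\m^{k+1}$ by \eqref{eq:order}.
Starting from $k=0$, we reach $\partial a\in V+\m^n$. One more
application of \eqref{eq:order} gives
$g'\in I+V+\m^{n+1}=I+\m^{n+1}$. Hence $\ini(I')\subseteq\ini(I)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At a prime $\p\ne\m$, a filter regular sequence either contains a unit
or is regular, so its first Koszul homology vanishes at $\p$. Thus
$H_1(\f;R)$ has finite length under either hypothesis. Completion
preserves this property, the integers $s$ and $D$, and initial ideals.
We may therefore assume that $R$ is complete.

Put $h=\ell(H^0_{\m}(A))=\ell(I^{\sat}/I)$. Then
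$\m^hI^{\sat}\subseteq I$, and $\hdeg(R/I^{\sat})=D-h$ by
\eqref{eq:hdeg-torsion}. Corollary~\ref{cor:AR}, applied to $I^{\sat}$,
gives
\[
 I^{\sat}\cap\m^{n+D}\subseteq\m^{n+h}I^{\sat}\subseteq\m^nI
 \qquad(n\ge1).
\]
Proposition~\ref{prop:criterion} with $c=D$ shows that $\ini(I')=\ini(I)$
for every perturbation of order $D+1$. Hence $p_{\m}(\f)\le D+1$, and
$D+1\le(2s+1)D$ because $s,D\ge1$.
\end{proof}

\section{Consequences and examples}\label{sec:consequences}

The hypotheses of Theorem~\ref{thm:main} remain in force. When the lower
local cohomology modules of $A$ have finite length, the recursion for
$\hdeg$ stops after one step and gives the following bound.

\begin{corollary}
If $A$ is generalized Cohen--Macaulay, then
\[
 p_{\m}(\f)\le e(A)+\sum_{i=0}^{s-1}\binom{s-1}{i}\ell(H^i_{\m}(A))+1.
\]
In particular, $p_{\m}(\f)\le e(A)+1$ if $A$ is Cohen--Macaulay.
\end{corollary}

For an $\m$-primary ideal $\q$, define $\hdeg(\q,-)$ by the recursion of
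Section~\ref{sec:rees}, using multiplicities with respect to $\q$. The next
result gives the linear bound sought in \cite[Question~4.9]{QT} when the
extended degree is the homological degree. We make no claim about other
extended degrees.

\begin{corollary}
If $\varepsilon_1,\ldots,\varepsilon_r\in\q^{\hdeg(\q,A)+1}$, then
$\gr_{\q}(R/I')\cong\gr_{\q}(A)$.
\end{corollary}

\begin{proof}
In Sections~\ref{sec:rees}--\ref{sec:proof}, let $x_1,\ldots,x_v$ generate
$\q$ and use powers of $\q$ in place of powers of $\m$. Local cohomology
and saturation are unaffected. The only other change is in
Lemma~\ref{lem:top}, where $\Bbbk$ becomes the Artinian ring $B_0=B/\q$.
The field extension is replaced by $B_0\to B_0[Y]_{\m B_0[Y]}$, which is
faithfully flat, preserves lengths, and makes the residue field infinite.
\end{proof}

\begin{example}[Sharpness]\label{ex:sharp}
Let $s,D\ge1$, let $R$ be a regular local ring of dimension $s+1$, and
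let $f=x^D$ with $x\in\m\setminus\m^2$. Then $A=R/(f)$ is Cohen--Macaulay
of dimension $s$, and $\hdeg(A)=e(A)=D$. The perturbation
$\varepsilon=-x^D$ has order $D$ and replaces $A$ by $R$. Therefore
$p_{\m}(f)=D+1$.
\end{example}

\begin{example}[Comparison with the bounds of Tan and Trung]
The mixed-characteristic quotient in \cite[Example~7.4]{TT} has $D=2$,
and the three-dimensional quotient in \cite[Example~7.5]{TT} has $D=3$.
The best orders obtained there are $4$ and $11$.
Theorem~\ref{thm:main} gives $3$ and $4$.
\end{example}

\end{document}
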